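\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\mob}{\mathrm m}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Lone}[1]{\|#1\|_{L^1(\Omega)}}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Drift-diffusion equations with saturation:\\
a short proof of well-posedness by lowering the mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro proved that a
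drift-diffusion equation with a mobility $\mob$ of saturation type generates a
free-energy dissipating $C_0$-semigroup of $L^1$ contractions, that this
semigroup is a limit of regularised ones, and that its orbits converge as
$t\to\infty$. We give a short, self-contained proof under the same hypotheses.
We keep the diffusion unchanged and replace $\mob$ by $\mob-c$ in the drift,
where $c>0$ is a small constant. The new problem has solutions that avoid the
degenerate values, and one elementary estimate shows that their $L^1$ distance
to any weak solution of the original problem grows at rate $O(c)$. Existence,
contraction and convergence of the regularisations all follow from this
estimate. So does uniqueness of weak solutions, which had been left open.

\smallskip
\noindent\textbf{Keywords:} Saturation, degenerate parabolic equations,
$C_0$-semigroup, uniqueness, long-time behaviour.

\smallskip
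\noindent\textbf{MSC:} 35K65, 35K55, 35A02, 35B40, 47H20.
\end{abstract}

\section{Introduction}

A density $\rho$ that diffuses, drifts in a potential $V$, and cannot exceed a
value $\alpha>0$ is often modelled by
\begin{equation}\tag{P}\label{P}
\begin{dcases}
\partial_t\rho=\diver\big(\mob(\rho)\nabla(U'(\rho)+V)\big)
  &\text{in }(0,\infty)\times\Omega,\\
\mob(\rho)\nabla(U'(\rho)+V)\cdot\nu=0
  &\text{on }(0,\infty)\times\partial\Omega,\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,
\end{dcases}
\end{equation}
where $\Omega\subset\R^d$ is a bounded smooth domain and the mobility $\mob$
vanishes at $0$ and $\alpha$. Such mobilities are used, for example, to prevent
overcrowding in chemotaxis \cite{BDD}. Formally, \eqref{P} is a gradient flow of
the free energy
\[
\F[\rho]=\int_\Omega\big(U(\rho)+V\rho\big).
\]
We work in the setting of Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro
\cite{CFG}:
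\begin{enumerate}[label=(H$_{\arabic*}$)]
\item\label{H1} $\mob\in C([0,\alpha])\cap C^1((0,\alpha))$ is positive in
$(0,\alpha)$, and $\mob(0)=\mob(\alpha)=0$.
\item\label{H2} $\rho_0\in\A\coloneqq\{\rho\in L^1(\Omega):0\le\rho\le\alpha\}$.
\item\label{H3} $V\in C^2(\overline\Omega)$.
\item\label{H4} $U\in W^{1,1}((0,\alpha))\cap C^3((0,\alpha))$ is convex, and
$U''(s_0)>0$ for some $s_0\in(0,\alpha)$.
\end{enumerate}
Their last hypothesis, \ref{H5}, is recalled in Section~\ref{sec:main}. The
mobility need not be concave or Lipschitz, and the diffusion may be degenerate
or singular at $0$ and $\alpha$.

The central result of \cite{CFG} is Theorem 2.5 there. It states that the
semigroups of certain smooth problems (P$_\ee$) converge, along a sequence
$\ee_k\to0$, to a free-energy dissipating semigroup of $L^1$ contractions for
\eqref{P}. The proof starts from classical solutions of (P$_\ee$). It applies
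the Ascoli--Arzel\`a theorem in $W^{-1,1}$, and then the Aubin--Lions lemma to
two nonlinear functions of the density, from which the density has to be
recovered. The convergence is next made uniform in time, and the dissipation is
handled by lower semicontinuity. The compactness argument is used again to show
that orbits converge as $t\to\infty$ \cite[Theorem 2.8]{CFG}.

The extension to $\R^d$ in \cite{FJ} is built on the same regularisation. In
\cite{GC}, weak solutions are obtained from a finite-volume scheme. That work
allows an interaction term, but needs more restrictive assumptions either on $U$
or on $\mob$, $V$ and $\rho_0$. H\"older regularity is studied in \cite{Alamri}.
Uniqueness is listed as an open problem in \cite{CFG}, and the semigroups in
\cite{FJ} are also allowed to be non-unique.

\subparagraph{Main analytical results.}
We reprove \cite[Theorems 2.5 and 2.8]{CFG} in full. The idea is to subtract a
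small constant $c$ from the mobility in the drift term. This has two effects.
First, $\mob-c$ has zeros inside $(0,\alpha)$. They act as barriers and keep the
solution in a range where the equation is uniformly parabolic with Lipschitz
coefficients. Second, the flux changes by $c\nabla V$, which does not depend on
the solution, so the resulting error is controlled by one integration by parts.

The outcome is a single $L^1$ estimate, Lemma~\ref{lem:key}. It shows that the
approximate solutions form a Cauchy family in $C([0,T];L^1(\Omega))$, and that
they are close to every weak solution of \eqref{P} and, for small $\ee$, of
(P$_\ee$). Hence we need no smoothing of the coefficients, no classical
solutions, no strong compactness for the degenerate limit, and no semicontinuity
of the dissipation. Nor do we use entropy solutions, doubling of variables, or
the generation theory of nonlinear semigroups. The only existence theorem we
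quote for a differential equation is the one for linear parabolic problems.

The argument gives more than was known: weak solutions are unique, and the whole
family of regularised semigroups converges, uniformly in the initial datum. We
do not revisit the other results of \cite{CFG}, which concern classical
solutions of (P$_\ee$), minimisers and steady states, and a numerical scheme.
None of the results of \cite{CFG} is used in our proofs.

\subparagraph{Origin of the ideas.}
Approximation by solutions that avoid the degenerate values goes back to
Oleinik, Kalashnikov and Chzhou \cite{OKC}, see also \cite{Vazquez}. D\'iaz and
Kersner \cite{DK} and Gilding \cite{Gilding} used such approximations to prove
uniqueness in one dimension with non-Lipschitz convection. In those works one
lifts the data. For \eqref{P} the constants in $(0,\alpha)$ are in general not
solutions, and this is why we also lower the mobility. We have not found this
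device in the literature.

The remaining ingredients are classical. Testing with a truncated sign of the
difference of two solutions is the usual method for Lipschitz coefficients
\cite{Artola,CR}, and \cite{CFG} applies it to classical solutions.
Lemma~\ref{lem:chain} is a one-sided form of the chain rule of Alt and Luckhaus
\cite{AL}. The last step of Section~\ref{sec:long} is standard for contraction
semigroups \cite{DS} and also appears in \cite{CFG}. For $L^1$ contraction by
doubling of variables we refer to \cite{Otto,Carrillo,AB}. In particular,
\cite{AB} treats a no-flux problem by comparing a general solution with a more
regular one.

\subparagraph{Open problems.}
Our proof needs $U''>0$ in $(0,\alpha)$, which is a consequence of the
hypotheses of \cite{CFG}. It does not cover diffusions that vanish on an
interval of densities, nor nonlocal drifts.

\subparagraph{Structure of the paper.}
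Section~\ref{sec:main} contains the definitions and statements.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:wp}, and
Theorem~\ref{thm:long} in Section~\ref{sec:long}.

\section{Main Results}\label{sec:main}

The domain $\Omega$, the value $\alpha$ and a potential $V$ satisfying \ref{H3}
are fixed throughout. We write $Q_T=(0,T)\times\Omega$ and
$\rho_t=\rho(t,\cdot)$, and we set
\[
\Phi(s)\coloneqq\int_{s_0}^s\mob(\tau)U''(\tau)\,d\tau,
\qquad
F[\rho]\coloneqq\nabla\Phi(\rho)+\mob(\rho)\nabla V .
\]
The equation then reads $\partial_t\rho=\diver F[\rho]$. The remaining
hypothesis of \cite{CFG} is
\begin{enumerate}[label=(H$_{\arabic*}$),start=5]
\item\label{H5} $\mob U''\in L^1(0,\alpha)$, $\Phi(0)<\Phi<\Phi(\alpha)$ in
$(0,\alpha)$, and
\[
\sup_s\left(\left|\frac{(\Phi(\alpha)-\Phi(s))\Phi(s)}{\Phi'(s)}\right|
+\left|\frac{(\Phi(s)-\Phi(0))\Phi(s)}{\Phi'(s)}\right|\right)<\infty .
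\]
\end{enumerate}
We need less. We call the pair $(\mob,U)$ \emph{admissible} if it satisfies
\ref{H1}, \ref{H4} and
\begin{equation}\tag{H$_5'$}\label{H5p}
\mob U''\in L^1(0,\alpha),\qquad U''>0\ \text{ in }(0,\alpha).
\end{equation}
In that case $\Phi\in C([0,\alpha])\cap C^2((0,\alpha))$, and $\Phi'>0$ in
$(0,\alpha)$.

\begin{remark*}
Hypotheses \ref{H1}, \ref{H4} and \ref{H5} imply \eqref{H5p}, as is also noted
in \cite[Remark 2.2]{FJ}. Indeed, $\Phi$ is non-decreasing and
$\Phi(s_0)=0<\Phi'(s_0)$, so $\Phi$ vanishes only at $s_0$. At any other point
of $(0,\alpha)$ the numerators in \ref{H5} are non-zero, and therefore so is
$\Phi'$.
\end{remark*}

\subsection{Notions of solution}

The definitions are those of \cite{CFG}.

\begin{definition}[Weak solution]\label{def:weak}
A measurable function $\rho:Q_T\to[0,\alpha]$ is a weak solution of \eqref{P} in
$Q_T$ if $\Phi(\rho)\in L^2(0,T;H^1(\Omega))$ and
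\[
\int_\Omega\rho_0\,\varphi(0)+\iint_{Q_T}\rho\,\partial_t\varphi
=\iint_{Q_T}F[\rho]\cdot\nabla\varphi
\]
whenever $\varphi\in C^\infty([0,T]\times\overline\Omega)$ vanishes at $t=T$.
\end{definition}

The gradient of a Sobolev function vanishes a.e.\ on each of its level sets.
Hence
\begin{equation}\label{eq:Fzero}
F[\rho]=0\quad\text{a.e.\ in }\{\rho=0\}\cup\{\rho=\alpha\}.
\end{equation}
With the convention $\mob(\rho)\nabla U'(\rho)=\nabla\Phi(\rho)$, the
dissipation $\int_\Omega\mob(\rho)|\nabla(U'(\rho)+V)|^2$ is
\[
\mathcal D[\rho]\coloneqq\int_{\{0<\rho<\alpha\}}\frac{|F[\rho]|^2}{\mob(\rho)} .
\]
We also recall that $\|f\|_{W^{-1,1}(\Omega)}=\inf\{\Lone{G}:f=\diver G\}$.

\begin{definition}\label{def:semigroup}
A family $S_t:\A\to\A$, $t\ge0$, is a free-energy dissipating semigroup for
\eqref{P} if it has the following properties.
\begin{enumerate}[label=\roman*)]
\item Each orbit $\rho_t=S_t\rho_0$ is a weak solution in $Q_T$ for all $T>0$.
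\item $S_{t+h}=S_tS_h$, and $S_t\rho_0\to\rho_0$ in $L^1(\Omega)$ as $t\to0^+$.
\item $\Lone{S_t\rho_0-S_t\overline\rho_0}\le\Lone{\rho_0-\overline\rho_0}$ for
all $\rho_0,\overline\rho_0\in\A$.
\item If $\rho_0$ is bounded away from $0$ and $\alpha$, and $0<t_1<t_2$, then
\begin{align}
\int_{t_1}^{t_2}\mathcal D[\rho_t]\,dt
&\le\F[\rho_{t_1}]-\F[\rho_{t_2}],\label{eq:diss}\\
\|\rho_{t_2}-\rho_{t_1}\|_{W^{-1,1}(\Omega)}^2
&\le\|\mob\|_\infty|\Omega|\,
\big(\F[\rho_{t_1}]-\F[\rho_{t_2}]\big)(t_2-t_1).\label{eq:holder}
\end{align}
\end{enumerate}
\end{definition}

\subsection{Existence, uniqueness and approximation for (P)}

\begin{theorem}[Well-posedness of \eqref{P}]\label{thm:main}
Let $(\mob,U)$ be admissible.
\begin{enumerate}[label=\rm\roman*)]
\item For all $\rho_0\in\A$ and $T>0$, problem \eqref{P} has exactly one weak
solution $\rho_t=S_t\rho_0$ in $Q_T$. It belongs to $C([0,T];L^1(\Omega))$.
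\item $S$ is a free-energy dissipating semigroup. Moreover, \eqref{eq:diss} and
\eqref{eq:holder} hold for all $\rho_0\in\A$ and $0\le t_1<t_2$.
\item Let $(\mob_\ee,U_\ee)$ be admissible pairs, with semigroups $S^{(\ee)}$,
such that $\mob_\ee\to\mob$ and $\Phi_\ee'=\mob_\ee U_\ee''\to\Phi'$ locally
uniformly in $(0,\alpha)$ as $\ee\to0$. Then, for every $T>0$,
\[
\lim_{\ee\to0}\ \sup_{\rho_0\in\A}\ \sup_{t\in[0,T]}
\Lone{S_t^{(\ee)}\rho_0-S_t\rho_0}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
This contains \cite[Theorem 2.5]{CFG}, which asserts that
$S^{(\ee_k)}\rho_0\to S\rho_0$ in $C_{loc}([0,\infty);L^1(\Omega))$ for all
$\rho_0\in\A$, for some sequence $\ee_k\to0$ and some free-energy dissipating
semigroup $S$. Indeed, problem (P$_\ee$) of \cite[Section 2.2]{CFG} is \eqref{P}
for a pair $(\mob_\ee,U_\ee)$, and the conditions imposed there include the
following: $\mob_\ee$ satisfies \ref{H1}, $\Phi_\ee\in C^3([0,\alpha])$,
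$\Phi_\ee'\ge\ee$, $U_\ee'\in L^1(0,\alpha)$, $\mob_\ee\to\mob$ uniformly, and
$\Phi_\ee\to\Phi$ in $C^2_{loc}((0,\alpha))$. So iii) applies to every such
family. The semigroup called $S^{(\ee)}$ in \cite{CFG} consists of weak
solutions, and by i) it is the same as ours.
\end{remark*}

The proof is based on the \emph{lowered problem}
\begin{equation}\tag{L$_c$}\label{L}
\partial_t\eta=\diver\big(\nabla\Phi(\eta)+(\mob(\eta)-c)\nabla V\big),
\qquad c\ge0,
\end{equation}
with no flux through $\partial\Omega$. Its weak solutions are defined as in
Definition~\ref{def:weak}, with flux $F[\eta]-c\nabla V$. Thus (L$_0$) is
\eqref{P}.

For $0<c<\mob(\frac\alpha2)$, let $I_c=[a_c,b_c]\subset(0,\alpha)$ be the
connected component of $\{\mob\ge c\}$ that contains $\frac\alpha2$. By
\ref{H1},
\begin{equation}\label{eq:Ic}
\mob(a_c)=\mob(b_c)=c,
\qquad a_c\searrow0\ \text{ and }\ b_c\nearrow\alpha\ \text{ as }c\searrow0 .
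\end{equation}
For an interval $K=[a,b]$ we write $T_K(s)=\min\{b,\max\{a,s\}\}$, and we
abbreviate $T_c=T_{I_c}$. We will solve \eqref{L} with datum $T_c\rho_0$, and
compare the solution $\eta^c$ with three other functions:
\begin{equation}\tag{D}
\begin{array}{lcl}
\eta^{\tilde c}\text{ with }0<\tilde c<c
  &\longrightarrow&\text{existence,}\\[2pt]
\text{any weak solution of \eqref{P}}
  &\longrightarrow&\text{uniqueness and contraction,}\\[2pt]
S^{(\ee)}\rho_0
  &\longrightarrow&\text{convergence as }\ee\to0 .
\end{array}
\end{equation}

\subsection{Long-time behaviour}

\begin{definition}
A map $S_\infty:\A\to\A$ is a time-limit operator for $S$ if, for each
$\rho_0\in\A$, we have $S_t\rho_0\to S_\infty\rho_0$ in $L^1(\Omega)$ as
$t\to\infty$, and $S_\infty\rho_0$ is both a fixed point of every $S_t$ and a
constant-in-time weak solution of \eqref{P}.
\end{definition}

\begin{theorem}[Convergence of the orbits]\label{thm:long}
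Let $(\mob,U)$ be admissible. Then $S$ has a time-limit operator $S_\infty$, and
$S_\infty$ is an $L^1$ contraction.
\end{theorem}

\begin{remark*}
By uniqueness, $S$ is the only free-energy dissipating semigroup for \eqref{P}.
Since the pairs $(\mob_\ee,U_\ee)$ are admissible too, Theorem~\ref{thm:long}
contains both parts of \cite[Theorem 2.8]{CFG}.
\end{remark*}

\section{Well-posedness theory}\label{sec:wp}

We solve \eqref{L} in Subsection~\ref{sec:lowered}, prove the $L^1$ estimate in
Subsection~\ref{sec:key}, and conclude in Subsection~\ref{sec:proof}. We first
fix the formulation of the equation and list the standard tools.

Let $u:[0,T]\to L^2(\Omega)$ be bounded and $F\in L^2(Q_T)^d$. From now on,
$\partial_tu=\diver F$ means
\begin{equation}\label{eq:CE}
\int_\Omega(u_{t_2}-u_{t_1})\psi=-\int_{t_1}^{t_2}\!\int_\Omega F\cdot\nabla\psi
\qquad\text{for all }\psi\in H^1(\Omega),\ 0\le t_1\le t_2\le T .
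\end{equation}
This includes the no-flux condition. Since $H^1(\Omega)$ is dense in
$L^2(\Omega)$, such a function $u$ is weakly continuous in $L^2(\Omega)$.

The identity in Definition~\ref{def:weak} says that
$\rho_t=\rho_0+\int_0^t\diver F[\rho]$ in $H^1(\Omega)'$ for a.e.\ $t$, where
$\langle\diver F,\psi\rangle=-\int_\Omega F\cdot\nabla\psi$. The right-hand side
is continuous in $t$. The set $\A$ is weakly compact in $L^2(\Omega)$, hence
closed in $H^1(\Omega)'$. Thus, after a modification on a null set of times, the
identity is equivalent to \eqref{eq:CE} with $u=\rho$, $F=F[\rho]$ and
$\rho_t\in\A$ for every $t$. We always use this representative, for \eqref{L} as
well.

Besides Green's formula and Rellich's theorem, we use three textbook facts.
\begin{enumerate}[label=(T$_{\arabic*}$)]
\item\label{T1} \emph{Linear equations} (\cite[Theorem 10.9]{Brezis},
\cite[Chapter 1, Theorem 5.1]{Lions}). The space
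$W=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ embeds continuously in
$C([0,T];L^2(\Omega))$ and compactly in $L^2(Q_T)$. Let $A$ be measurable with
$0<A_0\le A\le A_1$ in $Q_T$, let $G\in L^2(Q_T)^d$ and $u_0\in L^2(\Omega)$.
Then $\partial_tu=\diver(A\nabla u+G)$ has a unique solution $u\in W$ with datum
$u_0$, and $\|u\|_W\le C(A_0,A_1,T)(\|u_0\|_{L^2}+\|G\|_{L^2})$.
\item\label{T2} \emph{Schauder's theorem} (\cite[Corollary 11.2]{GT}). A
continuous map of a Banach space into itself with relatively compact range has a
fixed point.
\item\label{T3} \emph{Chain rule} (\cite[Section 7.4]{GT}). If $w\in H^1(\Omega)$
and $g$ is Lipschitz and piecewise $C^1$, then $g(w)\in H^1(\Omega)$ and
$\nabla g(w)=g'(w)\nabla w$. Also, $\nabla w=0$ a.e.\ on each level set of $w$.
\end{enumerate}
Let $K=[a,b]\subset(0,\alpha)$. Then $T_K=\Phi^{-1}\circ T_{\Phi(K)}\circ\Phi$
on $[0,\alpha]$, and $\Phi^{-1}$ is $C^1$ on $\Phi(K)$. So if
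$\Phi(\rho)\in L^2(0,T;H^1(\Omega))$, then \ref{T3} gives
\begin{equation}\label{eq:trunc}
T_K\rho\in L^2(0,T;H^1(\Omega)),\qquad
\nabla T_K\rho=\chi_{\{a<\rho<b\}}\frac{\nabla\Phi(\rho)}{\Phi'(\rho)} .
\end{equation}

The next lemma allows us to test an equation with a monotone function of the
unknown.

\begin{lemma}\label{lem:chain}
Let $\partial_tu=\diver F$. Let $j:\R\to\R$ be convex with $j'$ Lipschitz, and
assume that $j'(u)\in L^2(0,T;H^1(\Omega))$. Then, for all $0\le t_1<t_2\le T$,
\[
\int_\Omega j(u_{t_2})-\int_\Omega j(u_{t_1})
\le-\int_{t_1}^{t_2}\!\int_\Omega F\cdot\nabla j'(u).
\]
\end{lemma}

\begin{proof}
We may assume that $t_1=0$. For $t<0$ put $u_t=u_0$ and $F_t=0$, so that
\eqref{eq:CE} remains true. Let $J(t)=\int_\Omega j(u_t)$ and $h>0$. By
convexity and \eqref{eq:CE}, for a.e.\ $t\in(0,t_2)$,
\[
J(t)-J(t-h)\le\int_\Omega j'(u_t)(u_t-u_{t-h})
=-\int_\Omega\Big(\int_{t-h}^tF_\tau\,d\tau\Big)\cdot\nabla j'(u_t).
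\]
We divide by $h$ and integrate in $t$:
\[
\frac1h\int_{t_2-h}^{t_2}J(t)\,dt-J(0)
\le-\int_0^{t_2}\!\int_\Omega
\Big(\frac1h\int_{t-h}^tF_\tau\,d\tau\Big)\cdot\nabla j'(u_t).
\]
As $h\to0$, the averages of $F$ converge to $F$ in $L^2(Q_T)^d$. On the left we
use $J(t)\ge J(t_2)+\int_\Omega j'(u_{t_2})(u_t-u_{t_2})$. The last integral
tends to $0$ as $t\to t_2$ by weak continuity, and the claim follows.
\end{proof}

\subsection{Existence and interior bounds for the lowered problem}
\label{sec:lowered}

\begin{lemma}\label{lem:lowered}
Let $0<c<\mob(\frac\alpha2)$ and $\rho_0\in\A$. Then \eqref{L} has a weak
solution $\eta\in W$ with $\eta_0=T_c\rho_0$ that takes values in $I_c$ and
satisfies
\begin{equation}\label{eq:grad}
\|\nabla\Phi(\eta)\|_{L^2(Q_T)}^2
\le2\alpha|\Omega|\,\|\Phi\|_\infty
+T\|\mob\|_\infty^2\|\nabla V\|_{L^2(\Omega)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We truncate the coefficients and then check that the truncation is inactive.

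\step{1}{Fixed point}
For $v\in L^2(Q_T)$, let $\Gamma v\in W$ be the solution of the linear problem
\[
\partial_t\eta=\diver\big(\Phi'(T_cv)\nabla\eta+(\mob(T_cv)-c)\nabla V\big),
\qquad\eta_0=T_c\rho_0 .
\]
The function $\Phi'$ is continuous and positive on $I_c$. By \ref{T1}, the range
of $\Gamma$ is bounded in $W$, hence relatively compact in $L^2(Q_T)$. If
$v_n\to v$ in $L^2(Q_T)$, the coefficients stay bounded and converge in measure.
So every weak limit point of $\Gamma v_n$ in $W$ solves the linear problem for
$v$, and equals $\Gamma v$. Thus $\Gamma$ is continuous in $L^2(Q_T)$, and by
\ref{T2} it has a fixed point $\eta$.

\step{2}{Interior bounds}
Apply Lemma~\ref{lem:chain} with $j(s)=\frac12(s-T_cs)^2$, for which
$\nabla j'(\eta)=\chi_{\{\eta\notin I_c\}}\nabla\eta$. Where $\eta\notin I_c$ we
have $\mob(T_c\eta)=c$ by \eqref{eq:Ic}, so the drift does not contribute. Since
$j(\eta_0)=0$, we get
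\[
\int_\Omega j(\eta_t)
\le-\int_0^t\!\int_{\{\eta\notin I_c\}}\Phi'(T_c\eta)|\nabla\eta|^2\le0 .
\]
Hence $T_c\eta=\eta$, and $\eta$ solves \eqref{L}.

\step{3}{Gradient bound}
Apply Lemma~\ref{lem:chain} with $j'=\Phi\circ T_c$. Since
$|j'|\le\|\Phi\|_\infty$ and $0\le\mob(\eta)-c\le\|\mob\|_\infty$, we obtain
\[
\iint_{Q_T}|\nabla\Phi(\eta)|^2\le\alpha|\Omega|\,\|\Phi\|_\infty
+\|\mob\|_\infty\iint_{Q_T}|\nabla V|\,|\nabla\Phi(\eta)| .
\]
Young's inequality gives \eqref{eq:grad}.
\end{proof}

\subsection{The \texorpdfstring{$L^1$}{L1} estimate}\label{sec:key}

Let $C_V\coloneqq\Lone{\Delta V}+\|\nabla V\cdot\nu\|_{L^1(\partial\Omega)}$. By
Green's formula,
\begin{equation}\label{eq:green}
\Big|\int_\Omega\nabla V\cdot\nabla\psi\Big|\le C_V
\qquad\text{for all }\psi\in H^1(\Omega)\text{ with }|\psi|\le1 .
\end{equation}
In the next lemma $\rho$ may take the values $0$ and $\alpha$. This does no harm:
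the test function has a gradient only where $\rho$ is close to $\eta$, and $\eta$
stays in $I_c$.

\begin{lemma}\label{lem:key}
Let $0<c<\mob(\frac\alpha2)$, $T>0$ and $K=[\frac{a_c}2,\frac{\alpha+b_c}2]$.
There are constants $\sigma_0,C>0$, depending only on $c,T,\mob,U,V$ and
$\Omega$, with the following property. Let $\eta$ be a solution given by
Lemma~\ref{lem:lowered}, for any datum. Let $(\widetilde\mob,\widetilde U)$ be an
admissible pair such that
\[
\sigma\coloneqq\max_K\big(|\widetilde\Phi'-\Phi'|+|\widetilde\mob-\mob|\big)
\le\sigma_0 ,
\]
let $\tilde c\ge0$, and let $\rho$ be any weak solution of
{\rm(L$_{\tilde c}$)} in $Q_T$ for this pair. Then
\begin{equation}\label{eq:key}
\Lone{\rho_t-\eta_t}\le\Lone{\rho_0-\eta_0}+C_V|c-\tilde c|\,t+C\sigma
\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\frac12\min_K\Phi'>0$, let $L$ be a Lipschitz constant for both
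$\Phi'$ and $\mob$ on $K$, and put
$\sigma_0=\min\{\lambda,\frac{a_c}2,\frac{\alpha-b_c}2\}$. Then
$\widetilde\Phi'\ge\lambda$ on $K$. Fix $\delta>0$ with
$\sigma\le\delta\le\sigma_0$. The difference $u=\rho-\eta$ satisfies
\[
\partial_tu=\diver\big(G+(c-\tilde c)\nabla V\big),\qquad
G=\nabla\widetilde\Phi(\rho)-\Phi'(\eta)\nabla\eta
+\big(\widetilde\mob(\rho)-\mob(\eta)\big)\nabla V .
\]

\step{1}{The test function}
Define $j$ by $j(0)=0$ and $j'(r)=T_{[-1,1]}(r/\delta)$, so that
$|r|-\frac\delta2\le j(r)\le|r|$. Let $w=T_K\rho-\eta$, which belongs to
$L^2(0,T;H^1(\Omega))$ by \eqref{eq:trunc} for $\widetilde\Phi$. Where $\rho$
lies in the interior of $K$, we have $u=w$. Elsewhere, $u$ and $w$ are both
$\ge\delta$ or both $\le-\delta$, because $\eta\in I_c$ and
$\delta\le\sigma_0$. Therefore
\[
j'(u)=j'(w)\in L^2(0,T;H^1(\Omega)),\qquad
\nabla j'(u)=\tfrac1\delta\,\chi_E\nabla w,\qquad
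E\coloneqq\{|u|<\delta\},
\]
and on $E$ the function $\rho$ lies in the interior of $K$.

\step{2}{The flux on $E$}
By \eqref{eq:trunc},
$\nabla\widetilde\Phi(\rho)=\widetilde\Phi'(\rho)(\nabla w+\nabla\eta)$ a.e.\ on
$E$. Hence, on $E$,
\[
G=\widetilde\Phi'(\rho)\nabla w+R,\qquad
R=\big(\widetilde\Phi'(\rho)-\Phi'(\eta)\big)\nabla\eta
+\big(\widetilde\mob(\rho)-\mob(\eta)\big)\nabla V .
\]
Both brackets in $R$ are bounded by $\sigma+L\delta\le(1+L)\delta$ in absolute
value. By Young's inequality, a.e.\ in $Q_T$,
\[
-G\cdot\nabla j'(u)
\le\frac{\chi_E}\delta\big(|R|\,|\nabla w|-\lambda|\nabla w|^2\big)
\le\chi_E\frac{|R|^2}{4\lambda\delta}
\le\delta\,\frac{(1+L)^2}{4\lambda}\big(|\nabla\eta|+|\nabla V|\big)^2 .
\]

\step{3}{Conclusion}
We apply Lemma~\ref{lem:chain} to $u$. We bound the contribution of $G$ by
Step~2, and that of $(c-\tilde c)\nabla V$ by \eqref{eq:green} with
$\psi=j'(u)$. This gives
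\[
\Lone{u_t}\le\Lone{u_0}+C_V|c-\tilde c|\,t
+\delta\left(\frac{|\Omega|}2+\frac{(1+L)^2}{4\lambda}
\iint_{Q_T}\big(|\nabla\eta|+|\nabla V|\big)^2\right).
\]
Since $|\nabla\eta|\le|\nabla\Phi(\eta)|/\lambda$, estimate \eqref{eq:grad}
bounds the factor multiplying $\delta$ by a constant $C$ as in the statement. We
take $\delta=\sigma$ if $\sigma>0$, and let $\delta\to0$ if $\sigma=0$.
\end{proof}

The constant $C$ may blow up as $c\to0$. This will not matter, since we either
have $\sigma=0$ or let $\sigma\to0$ with $c$ fixed.

\subsection{The semigroup for (P). Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $T>0$ and $\rho_0\in\A$. For each $0<c<\mob(\frac\alpha2)$ choose a solution
$\eta^c$ as in Lemma~\ref{lem:lowered}. We have
$|s-T_cs|\le\max\{a_c,\alpha-b_c\}$ for $s\in[0,\alpha]$, and by \eqref{eq:Ic}
\[
\omega(c)\coloneqq|\Omega|\max\{a_c,\alpha-b_c\}+C_VTc\longrightarrow0
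\qquad\text{as }c\to0 .
\]

\step{1}{Existence}
Let $0<\tilde c<c$. Then $\eta^c_0=T_c\eta_0^{\tilde c}$, and
Lemma~\ref{lem:key} with $\sigma=0$ gives
$\Lone{\eta^{\tilde c}_t-\eta^c_t}\le\omega(c)$ on $[0,T]$. So $\eta^c$ converges
in $C([0,T];L^1(\Omega))$ as $c\to0$. The limit $\rho$ has values in $\A$, equals
$\rho_0$ at $t=0$, and satisfies
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\Lone{\rho_t-\eta^c_t}\le\omega(c).
\end{equation}
Since $\Phi$ and $\mob$ are continuous on $[0,\alpha]$, we have
$\Phi(\eta^c)\to\Phi(\rho)$ and $\mob(\eta^c)-c\to\mob(\rho)$ in $L^2(Q_T)$. By
\eqref{eq:grad}, $\Phi(\rho)\in L^2(0,T;H^1(\Omega))$ and
$\nabla\Phi(\eta^c)\rightharpoonup\nabla\Phi(\rho)$ in $L^2(Q_T)^d$. Passing to
the limit in \eqref{eq:CE}, we see that $\rho$ is a weak solution of \eqref{P}.

\step{2}{Uniqueness, contraction and the semigroup law}
Let $\overline\rho$ be any weak solution of \eqref{P} in $Q_T$, with datum
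$\overline\rho_0\in\A$. Lemma~\ref{lem:key} with $\sigma=\tilde c=0$ gives
$\Lone{\overline\rho_t-\eta^c_t}\le\Lone{\overline\rho_0-\rho_0}+\omega(c)$.
Letting $c\to0$,
\[
\Lone{\overline\rho_t-\rho_t}\le\Lone{\overline\rho_0-\rho_0}
\qquad\text{for all }t\in[0,T].
\]
The choice $\overline\rho_0=\rho_0$ proves uniqueness, and hence item i). In
particular, $S_t\rho_0\coloneqq\rho_t$ does not depend on $T$. It is continuous
in $t$ by Step~1, and $S_t$ is an $L^1$ contraction by the last inequality. By
\eqref{eq:CE}, $t\mapsto\rho_{t+h}$ is a weak solution with datum $\rho_h$, so
uniqueness gives $S_{t+h}=S_tS_h$.

\step{3}{Free-energy dissipation}
Write $F=F[\rho]$. Let $U^c$ be the convex function on $\R$ with
$(U^c)'=U'\circ T_c$ and $U^c(\frac\alpha2)=U(\frac\alpha2)$, and let $\F^c$ be
the free energy with $U^c$ in place of $U$. As $U'$ is monotone,
$|U'\circ T_c|\le|U'|+|U'(\frac\alpha2)|$ in $(0,\alpha)$. By dominated
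convergence, $(U^c)'\to U'$ in $L^1(0,\alpha)$, so $U^c\to U$ uniformly on
$[0,\alpha]$.

Let $E_c=\{(t,x)\in(t_1,t_2)\times\Omega:a_c<\rho<b_c\}$. By \eqref{eq:trunc},
$\nabla U'(T_c\rho)=\chi_{E_c}\nabla\Phi(\rho)/\mob(\rho)$ in
$(t_1,t_2)\times\Omega$. We apply Lemma~\ref{lem:chain} with $j=U^c$ and add
\eqref{eq:CE} with $\psi=V$. This yields
\[
\iint_{E_c}\frac{|F|^2}{\mob(\rho)}
+\int_{t_1}^{t_2}\!\int_\Omega(1-\chi_{E_c})\,F\cdot\nabla V
\le\F^c[\rho_{t_1}]-\F^c[\rho_{t_2}].
\]
Let $c\to0$. The first term tends to $\int_{t_1}^{t_2}\mathcal D[\rho_t]\,dt$ by
monotone convergence. The second tends to $0$ by \eqref{eq:Fzero} and dominated
convergence. This proves \eqref{eq:diss}. Using \eqref{eq:Fzero} again, we deduce
\begin{equation}\label{eq:flux}
\int_{t_1}^{t_2}\!\int_\Omega|F|^2
\le\|\mob\|_\infty\big(\F[\rho_{t_1}]-\F[\rho_{t_2}]\big).
\end{equation}
Since $\rho_{t_2}-\rho_{t_1}=\diver\int_{t_1}^{t_2}F\,dt$, the Cauchy--Schwarz
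inequality turns \eqref{eq:flux} into \eqref{eq:holder}. Item ii) is proved.

\step{4}{Convergence of the approximating semigroups}
Steps 1--3 apply to each pair $(\mob_\ee,U_\ee)$ and define $S^{(\ee)}$. Fix $c$,
and let $K$, $\sigma_0$, $C$ be as in Lemma~\ref{lem:key}. By assumption,
$\sigma_\ee\coloneqq\max_K(|\Phi_\ee'-\Phi'|+|\mob_\ee-\mob|)\to0$. Once
$\sigma_\ee\le\sigma_0$, we can apply \eqref{eq:key} to $S^{(\ee)}\rho_0$ and
$\eta^c$, with $\tilde c=0$. Together with \eqref{eq:rate}, this gives
\[
\sup_{t\in[0,T]}\Lone{S^{(\ee)}_t\rho_0-S_t\rho_0}\le2\omega(c)+C\sigma_\ee .
\]
Neither $\sigma_0$ nor the right-hand side depends on $\rho_0$. Letting
$\ee\to0$ and then $c\to0$ proves item iii). \qed

\section{Convergence of the orbits. Proof of Theorem~\ref{thm:long}}
\label{sec:long}

Let $\rho_0\in\A$ and $\rho_t=S_t\rho_0$.

\step{1}{A stationary limit point}
The free energy is bounded on $\A$, so
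$\int_0^\infty\|F[\rho_t]\|_{L^2(\Omega)}^2\,dt<\infty$ by \eqref{eq:flux}. We
can therefore choose $t_n\to\infty$ such that $\Phi(\rho_{t_n})\in H^1(\Omega)$
and $F[\rho_{t_n}]\to0$ in $L^2(\Omega)^d$. Since $\Phi$, $\mob$ and $\nabla V$
are bounded, $\Phi(\rho_{t_n})$ is bounded in $H^1(\Omega)$. By Rellich's
theorem, a subsequence converges weakly in $H^1(\Omega)$ and a.e. The inverse of
$\Phi$ is continuous. So, along this subsequence, $\rho_{t_n}$ converges a.e.\
and in $L^1(\Omega)$ to some $\rho^\infty\in\A$ with
$\Phi(\rho^\infty)\in H^1(\Omega)$, and
$F[\rho_{t_n}]\rightharpoonup F[\rho^\infty]$ in $L^2(\Omega)^d$. Hence
$F[\rho^\infty]=0$, and $\rho^\infty$ is a constant-in-time weak solution. By
uniqueness, $S_t\rho^\infty=\rho^\infty$ for all $t\ge0$.

\step{2}{The whole orbit converges}
For $t\ge t_n$ we have
\[
\Lone{\rho_t-\rho^\infty}=\Lone{S_{t-t_n}\rho_{t_n}-S_{t-t_n}\rho^\infty}
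\le\Lone{\rho_{t_n}-\rho^\infty}.
\]
So $\rho_t\to\rho^\infty$ in $L^1(\Omega)$ as $t\to\infty$, and
$S_\infty\rho_0\coloneqq\rho^\infty$ defines a time-limit operator. It is an
$L^1$ contraction because it is a pointwise limit of $L^1$ contractions. \qed

\begin{thebibliography}{99}

\bibitem{Alamri}
Y.~Alamri. Aggregation-confinement-diffusion evolutions with saturation:
regularity and long-time asymptotics. arXiv:2501.18571 (2025).

\bibitem{AL}
H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential
equations. \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{AB}
B.~Andreianov and F.~Bouhsiss. Uniqueness for an elliptic-parabolic problem with
Neumann boundary condition. \emph{J. Evol. Equ.} 4 (2004), 273--295.

\bibitem{Artola}
M.~Artola. Sur une classe de probl\`emes paraboliques quasi-lin\'eaires.
\emph{Boll. Un. Mat. Ital. B (6)} 5 (1986), 51--70.

\bibitem{Brezis}
H.~Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential
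Equations}. Springer, 2011.

\bibitem{BDD}
M.~Burger, M.~Di~Francesco and Y.~Dolak-Struss. The Keller--Segel model for
chemotaxis with prevention of overcrowding: linear vs.\ nonlinear diffusion.
\emph{SIAM J. Math. Anal.} 38 (2006), 1288--1315.

\bibitem{Carrillo}
J.~Carrillo. Entropy solutions for nonlinear degenerate problems.
\emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{CFG}
J.~A. Carrillo, A.~Fern\'andez-Jim\'enez and D.~G\'omez-Castro. Drift-diffusion
equations with saturation. arXiv:2410.10040 (2024).

\bibitem{CR}
M.~Chipot and J.~F. Rodrigues. Comparison and stability of solutions to a class
of quasilinear parabolic problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 110
(1988), 275--285.

\bibitem{DS}
C.~M. Dafermos and M.~Slemrod. Asymptotic behavior of nonlinear contraction
semigroups. \emph{J. Funct. Anal.} 13 (1973), 97--106.

\bibitem{DK}
J.~I. D\'iaz and R.~Kersner. On a nonlinear degenerate parabolic equation in
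infiltration or evaporation through a porous medium.
\emph{J. Differential Equations} 69 (1987), 368--403.

\bibitem{FJ}
A.~Fern\'andez-Jim\'enez. Drift-diffusion equations with saturation on $\R^d$.
arXiv:2610.40294 (2026).

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of
Second Order}. Springer, 2001.

\bibitem{Gilding}
B.~H. Gilding. Improved theory for a nonlinear degenerate parabolic equation.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 16 (1989), 165--224.

\bibitem{GC}
D.~G\'omez-Castro. Convergence of a finite-volume scheme for
aggregation-diffusion equations with saturation. arXiv:2507.11132 (2025).

\bibitem{Lions}
J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}. Dunod, 1969.

\bibitem{OKC}
O.~A. Oleinik, A.~S. Kalashnikov and Y.-L. Chzhou. The Cauchy problem and
boundary problems for equations of the type of non-stationary filtration.
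\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 22 (1958), 667--704.

\bibitem{Otto}
F.~Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic
equations. \emph{J. Differential Equations} 131 (1996), 20--38.

\bibitem{Vazquez}
J.~L. V\'azquez. \emph{The Porous Medium Equation: Mathematical Theory}. Oxford
University Press, 2007.

\end{thebibliography}

\end{document}
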